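\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Liv\v{s}ic regularity for H\'enon attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Liv\v{s}ic theorem on the whole of a H\'enon attractor. For
Benedicks--Carleson parameters with small Jacobian, a H\"older matrix cocycle is
a H\"older coboundary on a neighbourhood of the attractor if and only if its
periodic data are trivial, and if and only if it is a measurable coboundary for
the SRB measure. No pinching is assumed. H\"older solutions of smooth equations
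are smooth, and this holds without parameter exclusion. Finite regularity is
inherited up to a loss that tends to zero with the Jacobian. We show that the
tangencies make some loss unavoidable.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the cohomological equation
\begin{equation}\label{eq}
\psi\circ f=\phi\cdot\psi ,
\end{equation}
where $f$ is a H\'enon map or a map close to one, $\phi$ takes values in a matrix
group, and $\psi$ is matrix or vector valued. Its solvability decides whether the
variance in the Central Limit Theorem vanishes, whether a group extension is
ergodic, and whether two extensions are conjugate.

Over a transitive uniformly hyperbolic system the theory has three parts.
Periodic orbits carry the only obstructions, measurable solutions are H\"older,
and H\"older solutions of smooth equations are smooth. The first two are due to
Liv\v{s}ic \cite{Liv}, and were extended to arbitrary matrix cocycles by Kalinin
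\cite{Kal} and Butler \cite{Bu} respectively. The third is due to de la Llave,
Marco \& Moriy\'on \cite{LMM}; see also Journ\'e \cite{J}.

Over nonuniformly hyperbolic diffeomorphisms the known results are partial. Bruin,
Holland \& Nicol \cite{BHN} showed that, for a cocycle satisfying a pinching
condition, a measurable solution is H\"older on the base of a Young tower. For a
H\'enon map this base is a product of two Cantor sets, and it misses the
tangencies. For a general hyperbolic measure, trivial periodic data give a
measurable solution. If the measure has local product structure, measurable
solutions are H\"older on sets of large measure. See Katok \& Mendoza
\cite[Supplement]{KH}, Pollicott \cite{Po}, Backes \& Poletti \cite{BP} and Zou \&
Cao \cite{ZC}. These results do not say whether the solution is continuous, or
even bounded, on the attractor, and an example in \cite{Po} shows that global
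H\"older continuity can fail. For interval maps one can spread regularity from
one interval to the whole phase space in finitely many iterates, as in
\cite{BHN,Go}. Nothing like this is available in the invertible case.

This paper establishes all three parts of the theory for the strange attractors of
Benedicks \& Carleson \cite{BC}. We know of no earlier global Liv\v{s}ic theorem
for an attractor with homoclinic tangencies. The results are the following.
\begin{itemize}
\item A H\"older cocycle into any closed subgroup of $\GL(d,\R)$ which has trivial
periodic data, or is a measurable coboundary, is a H\"older coboundary on an entire
trapping region (Theorems~\ref{livsic} and~\ref{henon}).
\item If $\phi$ is $C^\infty$ then so is $\psi$. If $\phi$ is $C^\alpha$ then $\psi$
is $C^s$ for $s<(1-\eta)\alpha$, where $\eta$ tends to zero with the Jacobian. The
passage from H\"older to smooth works on an open set of maps, including maps with
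infinitely many sinks (Theorem~\ref{smooth}).
\item In contrast with the Anosov case, there are $\alpha$-H\"older coboundaries
whose transfer function is not $\alpha$-H\"older on the attractor
(Theorem~\ref{loss}).
\end{itemize}

The method rests on a dichotomy that holds for every orbit. Over a given stretch of
time, either the derivative contracts strongly in all directions, or most points of
the orbit lie on long, finite-time stable curves. In the first case the equation
improves regularity directly. In the second, the stable curves carry regularity
over from the unstable manifold of the fixed point. We never need to locate the
tangencies.

Several ingredients come from elsewhere. Finite-time stable curves go back to
\cite{BC} and Mora \& Viana \cite{MV}, and counting the times at which they exist is
a form of the Pliss lemma. The use of strong dissipation without parameter exclusion
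is in the spirit of Crovisier \& Pujals \cite{CP}. Polynomial interpolation along
invariant curves is Journ\'e's idea. Passing from periodic data to subexponential
growth is Kalinin's, and the use of homoclinic orbits follows Parry \cite{Pa}. The
Hopf argument for measurable solutions is that of \cite{Po,BP}.

\section{Cocycles and holonomies}\label{sec:cocycles}

In this section $f$ is a $C^\infty$ embedding of a closed rectangle $Q\subset\R^2$
into its interior, $\Omega=\bigcap_n f^n(Q)$, and $p$ is a saddle fixed point. Let
$\phi:Q\to\GL(d,\R)$ be $C^\alpha$, and put
$\phi_n(x)=\phi(f^{n-1}x)\cdots\phi(x)$. We say that $\phi$ has
\emph{subexponential growth} if
\begin{equation}\label{SG}
\sup_{x\in Q}\|\phi_n(x)^{\pm1}\|=e^{o(n)}. \tag{SG}
\end{equation}
By \cite{Sch}, (SG) holds if and only if the Lyapunov exponents of $\phi$ vanish for
every ergodic measure. In particular it holds if $\phi$ is orthogonal, or if
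\eqref{eq} has a continuous invertible solution on $\Omega$.

\begin{proposition}\cite{KS,Sch}\label{KS}
Suppose that every ergodic measure of $f$ is hyperbolic, and that all eigenvalues of
$\phi_k(q)$ have modulus one whenever $f^kq=q$. Then {\rm (SG)} holds.
\end{proposition}

Indeed, extend $f$ and $\phi$ to the sphere. By \cite[Theorem 1.4]{KS}, the exponents
of $\phi$ for a hyperbolic ergodic measure are limits of its exponents on periodic
orbits. These orbits come from Katok's closing lemma, so they can be taken near the
support of the measure, and hence in $Q$.

Assume (SG). Telescoping the product gives, for $\alpha\le1$,
\begin{equation}\label{tele}
\|\phi_n(x)^{\pm1}-\phi_n(y)^{\pm1}\|\le e^{o(n)}\max_{j<n}|f^jx-f^jy|^\alpha .
\end{equation}
Similarly, for finite $\alpha$, suppose that the maps $f^j\circ h$, $j<n$, are
uniformly bounded in each $C^k$. Then Leibniz' rule shows that
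$\phi_n^{\pm1}\circ h$ has $C^\alpha$ norm $e^{o(n)}$.

For points whose orbits approach each other exponentially in the future or in the
past, the \emph{holonomies} are
\[
H^s_{x,y}=\lim_{n\to\infty}\phi_n(y)^{-1}\phi_n(x),\qquad
H^u_{x,y}=\lim_{n\to\infty}\phi_n(f^{-n}y)\phi_n(f^{-n}x)^{-1}.
\]
Under (SG) these limits converge exponentially fast, and a H\"older solution of
\eqref{eq} satisfies $\psi(y)=H^{s,u}_{x,y}\psi(x)$. If $\phi(p)v=v$, we define
solutions on $W^s(p)$ and $W^u(p)$ by
\[
\psi^s(z)=H^s_{p,z}v=\lim_n\phi_n(z)^{-1}v,\qquad
\psi^u(z)=H^u_{p,z}v=\lim_n\phi_n(f^{-n}z)v .
\]
The increments of the last sequence are
$\phi_n(f^{-n}z)[\phi(f^{-n-1}z)-\phi(p)]v$. They are exponentially small in
$C^\alpha$ on any compact arc of $W^u(p)$. Thus $\psi^u$ is $C^\alpha$ on such arcs,
and so is every H\"older solution.

\section{Axiomatic Approach for H\'enon-like Maps}\label{sec:axiom}

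Fix $a\in(1,2)$ and let $g(t)=1-at^2$. We write points of the plane as $x=(x^1,x^2)$,
and put $e=(1,0)$, $e^\perp=(0,1)$. A $C^\infty$ embedding $f:[-2,2]^2\to\R^2$ is
\emph{$(a,b)$-H\'enon-like} if its $C^2$ distance from $x\mapsto(g(x^1),0)$ is at most
$b$. With $K=10$ and $b$ small we have
\[
\|Df\|,\ \|D^2f\|\le K,\qquad |Df\,e^\perp|\le b,\qquad |\det Df|\le Kb .
\]
After rescaling the second coordinate, the H\'enon map $(1-ax^2+y,\beta x)$ is of this
form with $b=O(|\beta|^{1/2})$.

Choose an interval $X$, slightly larger than $[1-a,1]$, which $g$ maps into its
interior. Since $g(1-a)\in(1-a,1)$, there is a compact interval $J\subset(1-a,1)$
whose interior contains one of $t,g(t),g^2(t)$ for each $t\in X$. The inverse branch
$t\mapsto\sqrt{(1-t)/a}$ maps $(1-a,1)$ into itself. Its iterates converge to the
positive fixed point of $g$, because the orbit of period two contains a negative
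point. Put $Q=X\times[-1,1]$. There is therefore $s_*>0$, depending only on $a$, such
that the following hold for small $b$.
\begin{enumerate}
\item The $s_*$-neighbourhood of $f(Q)$ lies in $Q$.
\item Among any three consecutive points of an orbit in $Q$, one has $x^1\in J$.
\item The unstable manifold of the continuation $p$ of the positive fixed point
contains a graph $\gamma$, of slope at most $1/5$, over the $2s_*$-neighbourhood of
$J$.
\end{enumerate}
Let $V=\{x\in f(Q):\dist(x^1,J)\le s_*\}$ and $\Omega=\bigcap_nf^n(Q)$.

\begin{theorem}\label{smooth}
Given $a\in(1,2)$ and $\eta\in(0,1)$ there is $b>0$ with the following property. Let
$f$ be $(a,b)$-H\'enon-like, and suppose that $p$ has a transverse homoclinic point.
Let $\phi:Q\to\GL(d,\R)$ be $C^\alpha$, $0<\alpha\le\infty$, and satisfy {\rm (SG)}.
Then every H\"older solution $\psi:\Omega\to\R^d$ of \eqref{eq} extends to a solution
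on $Q$ which is $C^s$ for all $s<(1-\eta)\alpha$.
\end{theorem}

\begin{remark}
The homoclinic point exists for all small $b$ when $a>1.5437$, since the second
preimage of the positive fixed point of $g$ then lies in $(1-a,1)$. So no parameters
are excluded. The theorem covers, for instance, the H\'enon maps with infinitely many
sinks in \cite{BPa}.
\end{remark}

The existence of a H\"older solution requires a hypothesis of Collet--Eckmann type.
We say that $f$ satisfies condition (E) with rate $c>0$ if the following holds for
some compact arc $\gamma_0\subset W^u(p)$ with $p$ in its interior.

\medskip
\noindent{\bf (E)} For all large $n$, every subarc of $\gamma_0$ of length $e^{-cn}$
contains a point $z\in W^s(p)$ such that $\|Df^j(z)\|\ge e^{cj}$ for all $j\ge n$.
\medskip

\begin{theorem}\label{livsic}
Given $a\in(1,2)$, $c>0$ and $\eta\in(0,1)$ there is $b>0$ with the following
property. Let $f$ be $(a,b)$-H\'enon-like and satisfy {\rm (E)} with rate $c$. Let $G$
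be a closed subgroup of $\GL(d,\R)$, and let $\phi:Q\to G$ be $C^\alpha$,
$0<\alpha\le\infty$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\phi_k(q)=I$ whenever $f^kq=q$;
\item[(ii)] equation \eqref{eq} has a solution $\psi:Q\to G$ which is $C^s$ for all
$s<(1-\eta)\alpha$.
\end{itemize}
If $\mu$ is an ergodic SRB measure on $\Omega$, they are also equivalent to:
\begin{itemize}
\item[(iii)] equation \eqref{eq} holds $\mu$-a.e.\ for some measurable
$\psi:\Omega\to G$.
\end{itemize}
Every solution as in {\rm (iii)} has a version as in {\rm (ii)}. If $\phi$ is
orthogonal, every $\mu$-measurable solution $\psi:\Omega\to\R^d$ also has a version
which solves \eqref{eq} on $Q$ and is $C^s$ for all $s<(1-\eta)\alpha$.
\end{theorem}

\begin{remark}
Some hypothesis such as {\rm (E)} is needed. If $f$ has a sink, then $W^u(p)$ enters its
basin by Lemma~\ref{approach} below. A bump function supported near a wandering point
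of $W^u(p)$ in the basin has zero periodic sums. It is not a continuous coboundary,
because its sums along the orbits from $p$ to the sink are not locally constant.
\end{remark}

\begin{remark}
A H\"older cocycle given only on $\Omega$ extends to some $f^N(Q)$, and the theorem
then applies to $\phi\circ f^N$. By compactness, $b$ can be chosen uniformly for $a$ in
a compact subinterval of $(1,2)$.
\end{remark}

\subsection{Stable curves}

We choose constants in the following order, taking $c=1$ in Theorem~\ref{smooth}. Let
$B=20+40/c$, and take $\kappa\le K^{-36}$ with $K(2\kappa)^{1/10}<e^{-B}$. Put
\[
L=3(K/\kappa)^3,\qquad M=32KL,\qquad r=\lceil 7/\eta\rceil\ge8 .
\]
Take $\theta\le\min\{M^{-2r-4},s_*/10\}$, and put $s_0=\theta/(2M)$ and
$\rho_n=\theta M^{-n}$. Finally $b$ is small compared with all of these. Constants
denoted by $C$ may depend on $f,\phi,\psi$, but not on points or times.

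A point $y\in f(Q)$ is \emph{$n$-good} if $|Df^j(y)e|\ge\kappa^j$ for all $j\le n$.
It is \emph{good} if it is $\infty$-good. The next lemma is proved in the Appendix.

\begin{lemma}\label{curves}
Let $y\in f(Q)$ be $n$-good, $0\le n\le\infty$.
\begin{itemize}
\item[(a)] If $y$ is not $(n+1)$-good, then $\|Df^{n+1}(y)\|\le2\kappa^{n+1}$.
\item[(b)] Suppose $n\ge1$. If $n<\infty$, let $U$ be the ball $B(y,\rho_n)$, and let
$\ell$ be any unit covector with $|\ell(Df^n(y)e)|\ge\frac12|Df^n(y)e|$. If $n=\infty$,
let $U=\{y\}$. There is a smooth map
\[
\sigma:U\times[-s_0,s_0]\to Q,\qquad \sigma(x,s)=x+(t(x,s),s),
\]
with $t(x,0)=0$ and $|\partial_st|\le1$, such that the vectors
$v_j=f^j\sigma(x,s)-f^jx$ satisfy
\[
|\partial_sv_j|\le2\theta^j,\qquad
|\partial_x^k\partial_s^lv_j|\le C_{k,l}\,\theta^j\rho_n^{-k}\qquad(j\le n).
\]
(Only $k=0$ is meant if $n=\infty$.) If $n<\infty$, then $\ell\circ f^n$ is constant
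along each curve $\sigma(x,\cdot)$.
\item[(c)] Let $1\le k\le n$ be finite. Suppose that the $j$-th iterates of $z$ and
$z'$ are within $2s_0\theta^j+K^j\rho_k$ of $f^jy$ for all $j<k$. Then
$|Df^k(z)e|\ge M^{-k}$. If $z-z'$ has slope at most $1/4$, then
$|z-z'|\le M^k|f^kz-f^kz'|$.
\end{itemize}
\end{lemma}

Suppose in addition that $y\in V$. Let $\gamma'\subset f(Q)$ be a smooth graph of slope
at most $1/4$ over the same interval as $\gamma$. All points of $f(Q)$ have
$|x^2|\le b$. So if $x=y$, or if $n\ge2$ and $x\in U$, the curve $\sigma(x,\cdot)$
crosses $\gamma'$ exactly once, and transversally. We call the crossing point
$\pi x=\sigma(x,s(x))$ the \emph{projection} of $x$ to $\gamma'$. We have
\begin{equation}\label{proj}
|f^j\pi y-f^jy|\le4b\theta^j\quad(j\le n),\qquad |D^ks(x)|\le C_k\rho_n^{-k}.
\end{equation}
For $n=0$ we project vertically.

\begin{lemma}\label{count}
Let $x\in f(Q)$ and $1\le h\le\infty$. Suppose that $f^tx$ fails to be $h$-good for more
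than $n/10$ of the times $0\le t<n$. Then $\|Df^k(x)\|<e^{-Bn}$ for some finite
$k\in[n,n+h]$.
\end{lemma}

\begin{proof}
Start at time $0$. At an $h$-good point advance one step, which multiplies the norm by
at most $K$. At any other point advance to the first time $j\le h$ at which goodness
fails. By Lemma~\ref{curves}(a) this multiplies the norm by at most $(2\kappa)^j$. Stop
at the first time $k\ge n$. The steps of the second kind cover all the exceptional
times, so $\|Df^k(x)\|\le K^n(2\kappa)^{n/10}$.
\end{proof}

\begin{lemma}\label{approach}
Let $W_n=\bigcup_{j\le n}f^j(\gamma)$. Then $\dist(f^nx,W_n)\le C\kappa^{n/12}$ for all
$x\in Q$. In particular $\Omega=\overline{W^u(p)}$.
\end{lemma}

\begin{proof}
We may assume $x\in f(Q)$. Let $d_t=\dist(f^tx,W_t)$, so that $d_{t+1}\le Kd_t$.
Suppose that $f^tx\in V$ is $(k-1)$-good but not $k$-good. By \eqref{proj},
$d_{t+k}\le4Kb\theta^{k-1}\le\theta^k$. By Lemma~\ref{curves}(a) and the bound
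$\|D^2f^k\|\le K^{2k}$, we also have $d_{t+k}\le(2\kappa^k+K^{2k}d_t)d_t$. Use the second
estimate if $d_t\le(\kappa/K^2)^k$, and the first otherwise. In both cases
$d_{t+k}\le3\kappa^kd_t$.

Divide the orbit into blocks. Each consists of at most two steps to reach $V$, followed
by $k$ steps as above. Over a block of length $l\le3k$, the distance is multiplied by at
most $3K^2\kappa^k\le\kappa^{l/6}$. Let the last, incomplete, block run from time $t$ to
time $n$. Then $d_n\le CK^{n-t}\kappa^{t/6}$, and also $d_n\le C\theta^{n-t}$ by
\eqref{proj}. The geometric mean of these two bounds is at most $C\kappa^{n/12}$.
\end{proof}

\begin{remark}
The equality $\Omega=\overline{W^u(p)}$ is classical for orientation reversing maps
\cite{BV}. See \cite{Ku} for earlier results in the orientation preserving case.
Lemma~\ref{approach} does not depend on the orientation.
\end{remark}

\subsection{From H\"older to smooth}

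We use Campanato's criterion \cite{Ca}. Let $s>0$ be non-integer. If a bounded function
on $Q$ is within $C\eps^s$ of a polynomial of bounded degree on each set
$B(x,\eps)\cap Q$, then it is $C^s$.

\begin{proofof}{Theorem~\ref{smooth}}
It is enough to treat finite $\alpha$, since $b$ will not depend on $\alpha$.

\emph{Step 1: extension to $Q$.} Let $\tilde\psi$ be a $\delta$-H\"older extension of
$\psi$ to $Q$, with $\delta\le\min\{\alpha,1\}$. The function
$u=\tilde\psi\circ f-\phi\tilde\psi$ vanishes on $\Omega$. Put
\[
\psi=\lim_n\phi_n^{-1}\,\tilde\psi\circ f^n
=\tilde\psi+\sum_{n\ge0}\phi_{n+1}^{-1}\,u\circ f^n .
\]
By Lemma~\ref{approach} the $n$-th term is at most $e^{o(n)}\kappa^{n\delta/12}$. Its
$\delta$-H\"older constant is at most $e^{o(n)}K^{n\delta}$. By interpolation the series
converges in some H\"older norm. Its sum solves \eqref{eq} on $Q$ and extends the given
solution.

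\emph{Step 2: the inductive claim.} Put $\eta'=1/(2r\log M)$. Suppose that
$\psi\in C^\delta(Q)$, where $\delta<\alpha$ is non-integer. We claim that for each
$y\in f(Q)$ and each small $\eps$ there is a function $\Psi$ on $B(y,\eps)$ with
\begin{equation}\label{claim}
|\psi-\Psi|\le C\eps^{(1+\eta')\delta},\qquad \|\Psi\|_{C^\alpha}\le C\eps^{-\eta\alpha}.
\end{equation}
Since $\psi=\phi^{-1}\psi\circ f$, the same then holds around every point of $Q$. By
Taylor's theorem and Campanato's criterion, $\psi$ is $C^s$ for all
$s<\min\{(1+\eta')\delta,(1-\eta)\alpha\}$. Finitely many repetitions prove the theorem.

Define $n$ by $M^{-r(n+1)}<\eps\le M^{-rn}$. The second inequality in \eqref{claim}
follows if $\|\Psi\|_{C^\alpha}\le CM^{7\alpha n}$. We apply Lemma~\ref{count} to $y$ with
$h=n$.

\emph{Step 3: the contracting case.} Suppose that $\|Df^k(y)\|\le e^{-n}$ for some
$k\le2n$. Then $f^k$ maps $B(y,\eps)$ into the ball of radius
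$e^{-n}\eps+K^{4n}\eps^2\le2e^{-n}\eps$ about $f^ky$. Let $P$ be the Taylor polynomial of
$\psi$ at $f^ky$, of degree less than $\delta$, and put $\Psi=\phi_k^{-1}P\circ f^k$. Then
\[
|\psi-\Psi|\le e^{o(n)}(e^{-n}\eps)^\delta,\qquad
\|\Psi\|_{C^\alpha}\le e^{o(n)}K^{2\alpha n},
\]
which gives \eqref{claim}.

\emph{Step 4: the remaining case.} Now $f^ty$ is $n$-good for all but $n/10$ of the times
$t<n$. Fix an integer $N\ge20\delta$, to be specified below in terms of $f$ and $\delta$.
Put $m=\lfloor\delta n/N\rfloor\le n/20$. By the inclination lemma, $W^u(p)$ contains
disjoint graphs $\gamma_1,\dots,\gamma_N$ which are $C^1$ close to $\gamma$. This is the
only use of the homoclinic point.

At least $(n-m)/3-1>n/5$ of the times $t<n-m$ have $f^ty\in V$. So we can choose $t<n$
such that $y'=f^ty$ lies in $V$ and both $y'$ and $f^my'$ are $n$-good. Let
$U'=B(y',K^n\eps)$.

Any two non-zero vectors in the plane make an angle of at most $\pi/4$ with a common
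line. So one covector $\ell$ serves in Lemma~\ref{curves}(b) both for $y'$ with order $n$
and for $f^my'$ with order $n-m$. Let $\sigma$ and $\tilde\sigma$ be the resulting
families of curves.

Take $x\in U'$. The curves $f^m\sigma(x,\cdot)$ and $\tilde\sigma(f^mx,\cdot)$ both pass
through $f^mx$, and lie in one level curve of the submersion $\ell\circ f^{n-m}$. The
first stays within $2s_0\theta^m<s_0$ of $f^mx$, so it is contained in the second. Thus
\[
f^m\sigma(x,s)=\tilde\sigma(f^mx,\tau(x,s)),
\]
where $\tau$ is the second component of $v_m$.

We estimate the distortion of $\tau$. Let $z=\sigma(x,s)$ and $e'=Df^m(z)e$, and let
$u=\partial_s\tilde\sigma$, evaluated at the point $f^mz$. Since
$|\partial_s\sigma\wedge e|=1$,
\[
|\partial_s\tau|\,|u\wedge e'|=|\det Df^m(z)| .
\]
The right side is comparable to $D=|\det Df^m(y')|$, because
$\sum_{j<m}|f^jz-f^jy'|$ is bounded. Write $e'=Au+A'e$. Then $|A|\le K^m$ and
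$|A'|=|u\wedge e'|\le2K^m$. Parts (c) and (b) of Lemma~\ref{curves} give
\[
M^{-2m}\le|Df^{2m}(z)e|\le2(K\theta)^m+K^m|A'| .
\]
Hence $|A'|\ge\frac12(KM^2)^{-m}$ for large $n$, and
\begin{equation}\label{dist}
C^{-1}K^{-m}D\le|\partial_s\tau|\le C(KM^2)^mD .
\end{equation}

Let $\pi_ix=\sigma(x,s_i(x))$ be the projection to $\gamma_i$, and put
$\tau_i(x)=\tau(x,s_i(x))$. The numbers $s_i(x)$ are separated by a constant. So
\eqref{dist} yields, for $i\ne j$,
\[
|\tau_j|\le\theta^m,\qquad |\tau_j|\le CM^{3m}|\tau_j-\tau_i|,\qquad
|\tau_j-\tau_i|\ge C^{-1}K^{-m}D .
\]
Since $|\det Df|$ is bounded below on $Q$, we can fix $N$ so large that
$K^{-m}D\ge M^{-n}$. Consider the Lagrange weights
\[
\lambda_i(x)=\prod_{j\ne i}\frac{\tau_j(x)}{\tau_j(x)-\tau_i(x)} .
\]
We have $|D^k\tau_i|\le C_k\rho_n^{-k}$ and $mN\le\delta n$. Therefore
\begin{equation}\label{weights}
|D^k\lambda_i|\le C_kM^{3\delta n}M^{2kn}\qquad(k\ge0).
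\end{equation}

Let $P$ be the Taylor polynomial of $\psi$ at $f^nx$. By Lemma~\ref{curves}(b), the
function $\chi(\tau)=P(f^{n-m}\tilde\sigma(f^mx,\tau))$ is bounded in $C^N$, uniformly in
$x$ and $n$. The error formula for Lagrange interpolation gives
\[
\Bigl|\chi(0)-\sum_i\lambda_i\chi(\tau_i)\Bigr|\le C\theta^{mN}\le C\theta^{\delta n}.
\]
Here $\chi(0)=\psi(f^nx)$. Also $\chi(\tau_i)=P(f^n\pi_ix)$ differs from
$\psi(f^n\pi_ix)$ by at most $C\theta^{\delta n}$, since $|f^n\pi_ix-f^nx|\le\theta^n$.
Consequently
\[
\Bigl|\psi(f^nx)-\sum_i\lambda_i(x)\psi(f^n\pi_ix)\Bigr|\le C(M^3\theta)^{\delta n}.
\]
By \eqref{eq}, the function
\[
\Psi'(x)=\sum_{i=1}^N\lambda_i(x)\,\phi_n(x)^{-1}\phi_n(\pi_ix)\,\psi(\pi_ix)
\]
is within $e^{o(n)}(M^3\theta)^{\delta n}$ of $\psi$ on $U'$.

The restriction of $\psi$ to each $\gamma_i$ is $C^\alpha$, by
Section~\ref{sec:cocycles}. After magnifying $U'$ by the factor $M^{2n}$, the maps $f^j$
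and $f^j\circ\pi_i$, $j\le n$, are uniformly bounded in each $C^k$. With \eqref{weights}
this gives $\|\Psi'\|_{C^\alpha}\le e^{o(n)}M^{3\delta n+2\alpha n}$.

Finally put $\Psi=\phi_t^{-1}\Psi'\circ f^t$ on $B(y,\eps)$. Then
$\|\Psi\|_{C^\alpha}\le CM^{7\alpha n}$. Since $\theta\le M^{-2r-4}$, we also have
$|\psi-\Psi|\le C\eps^{2\delta}$. This proves \eqref{claim}.
\end{proofof}

\section{Periodic Data and Measurable Solutions}

In this section $f$ satisfies (E), and we prove Theorem~\ref{livsic}. In the H\"older
estimates we write $\alpha$ for $\min\{\alpha,1\}$.

\subsection{Consequences of (E)}

\begin{lemma}\label{dense}
For all large $n$, every $x\in\Omega$ is within $K^{-2n}$ of a point
$z_n(x)\in W^s(p)\cap\Omega$ such that $\|Df^j(z_n(x))\|\ge e^{cj-Bn}$ for all $j\ge0$. At
most $n/10$ of the first $n$ points of its orbit are not good.
\end{lemma}

\begin{proof}
The arc $\gamma$ lies in a fixed iterate of $\gamma_0$. So by Lemma~\ref{approach}, $x$ is
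within $CK^{-3n}$ of $f^iu$ for some $u\in\gamma_0$ and $i\le2n$. Apply (E) with
$n'=\lceil5n\log K/c\rceil$ to an arc containing $u$. This gives $z\in W^s(p)\cap\gamma_0$
with $|z-u|\le K^{-5n}$ and $\|Df^j(z)\|\ge e^{cj}(e^cK)^{-n'}$ for all $j\ge0$. Put
$z_n(x)=f^iz$. The derivative bound holds since $(e^cK)^{n'}K^{2n}\le e^{Bn}$. The last
assertion follows from Lemma~\ref{count} with $h=\infty$.
\end{proof}

\begin{lemma}\label{related}
Every ergodic measure of $f$ in $Q$ is hyperbolic of saddle type. Every periodic orbit in
$Q$ is homoclinically related to $p$, and $p$ has a transverse homoclinic point.
\end{lemma}

\begin{proof}
One exponent is negative because $f$ contracts area. Suppose that the other is not
positive, and let $\chi>0$. Apply Birkhoff's theorem to $\log\|Df^l\|$ for a large $l$. We
obtain $x\in\Omega$ and $\rho>0$ such that $\|Df^j(z)\|\le Ce^{\chi j}$ whenever
$|f^iz-f^ix|\le\rho$ for all $i<j$. By induction on $j$, this bound holds on
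$B(x,K^{-2n})$ as long as $Ce^{\chi j}K^{-2n}\le\rho$. For small $\chi$ we may take
$j=\lceil2Bn/c\rceil$, which contradicts Lemma~\ref{dense} for large $n$.

Let $q$ be periodic. It is a saddle, so by Lemma~\ref{count} at most $n/10$ of its first
$n$ iterates are not good when $n$ is large. Hence there is $t<n$ such that $f^tq$ lies in
$V$ and both $f^tq$ and $f^tz_n(q)$ are good. Along a subsequence we obtain good points
$y_n\in W^s(p)$ converging to a good point $q'\in V$ on the orbit of $q$.

The curve $\sigma(q',\cdot)$ lies in $W^s(q')$ and crosses $\gamma$ transversally. The
curves $\sigma(y_n,\cdot)$ lie in $W^s(p)$ and are bounded in $C^2$. Any $C^1$ limit of them
is contracted at rate $\theta$, so it is an arc of $W^s(q')$ through $q'$. Hence some
$\sigma(y_n,\cdot)$ crosses $W^u(q')$ transversally. For the last assertion, apply this to
the continuation of the period two orbit of $g$.
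\end{proof}

Thus Theorem~\ref{smooth} applies to $f$, and it remains to construct H\"older solutions.

\begin{proposition}\label{global}
Let $\phi$ be $\alpha$-H\"older and satisfy {\rm (SG)}, and let $\phi(p)v=v$. Suppose that
$\psi^s=\psi^u$ at every transverse homoclinic point of $p$. Then \eqref{eq} has a H\"older
solution on $\Omega$ with $\psi(p)=v$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of good points in $V\cap W^s(p)$. We first show that $\psi^s$ is
bounded and $\alpha/2$-H\"older on $\Sigma$. For $y\in\Sigma$, the projection $\pi y$ to
$\gamma$ is a point of transverse intersection of $W^s(p)$ and $W^u(p)$. So
$\psi^s(y)=H^s_{\pi y,y}\psi^u(\pi y)$. By \eqref{proj} and (SG), uniformly in $y$,
\begin{equation}\label{approx}
\psi^s(y)=\phi_n(y)^{-1}\phi_n(\pi y)\psi^u(\pi y)+O(e^{o(n)}\theta^{\alpha n}).
\end{equation}
In particular $\psi^s$ is bounded on $\Sigma$.

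Let $y,y'\in\Sigma$ with $\theta^{n+1}<|y-y'|\le\theta^n$ and $n\ge2$. Then
$|f^n\pi y-f^n\pi y'|\le3(K\theta)^n$, and Lemma~\ref{curves}(c) gives
$|\pi y-\pi y'|\le3(MK\theta)^n$. So the first $n$ iterates of $\pi y$ and $\pi y'$ stay
within $3\theta^{2n/3}$ of each other, as do those of $y$ and $y'$. By \eqref{tele} and
\eqref{approx},
\[
|\psi^s(y)-\psi^s(y')|\le e^{o(n)}\theta^{2\alpha n/3}\le C|y-y'|^{\alpha/2}.
\]

Now let $Z_n$ be the set of $z\in W^s(p)\cap\Omega$ such that $f^tz$ is good for all but at
most $n/10+2$ of the times $t<n$. Take $z,z'\in Z_n$ with $|z-z'|\le K^{3-2n}$. At least
$n/3-1$ of the points $f^tz$, $t<n$, have abscissa in $J$. So for large $n$ there is $t<n$
for which $f^tz$ and $f^tz'$ both lie in $\Sigma$. They are at distance at most $CK^{-n}$.
From $\psi^s=\phi_t^{-1}\psi^s\circ f^t$ and \eqref{tele} we get
\begin{equation}\label{cauchy}
|\psi^s(z)-\psi^s(z')|\le e^{o(n)}K^{-\alpha n/2}.
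\end{equation}

For $x\in\Omega$, the points $z_n(x)$, $z_{n+1}(x)$ and $f(z_n(x))$ all belong to $Z_n$. So
does $p$, by Lemma~\ref{count}. We apply \eqref{cauchy} four times. The pairs
$z_n(x),z_{n+1}(x)$ show that
\[
\psi(x)=\lim_n\psi^s(z_n(x))
\]
exists, with error $e^{o(n)}K^{-\alpha n/2}$. The pairs $z_n(x),z_n(x')$ with
$|x-x'|\le K^{-2n}$ show that $\psi$ is $\alpha/5$-H\"older. The pairs $f(z_n(x)),z_n(fx)$
show that $\psi$ solves \eqref{eq}. The pairs $z_n(p),p$ show that $\psi(p)=v$.
\end{proof}

\subsection{Periodic data}

\begin{proofof}{Theorem~\ref{livsic}, (i)$\Leftrightarrow$(ii)}
Clearly (ii) implies (i). Assume (i). Then $\phi(p)=I$, and (SG) holds by
Lemma~\ref{related} and Proposition~\ref{KS}.

Let $z$ be a transverse homoclinic point. The closure of its orbit is a hyperbolic set. By
the Anosov closing lemma, the orbit segment from $f^{-n}z$ to $f^nz$ is shadowed by an orbit
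of period $2n$, with an error exponentially small in $n$. By \eqref{tele}, the product
$\phi_n(z)\phi_n(f^{-n}z)$ tends to $I$ exponentially fast. Hence $\psi^s(z)=\psi^u(z)$ for
every $v$. Proposition~\ref{global} and Theorem~\ref{smooth}, applied column by column, give a
matrix solution $\psi$ on $Q$ with $\psi(p)=I$ and the required regularity.

It remains to see that $\psi$ takes values in $G$. A continuous invariant function on $Q$ is
constant on $W^u(p)$, hence on $\Omega$ by Lemma~\ref{approach}, and hence on $Q$. Let $\psi'$
be the solution obtained in the same way for the cocycle $(\phi^{T})^{-1}$. Then
$\psi'^{\,T}\psi$ is invariant and so equals $I$. Thus $\psi$ is invertible. The coset $G\psi$
is also continuous and invariant, so $\psi(Q)\subset G$.
\end{proofof}

\subsection{Measurable solutions}

We use standard Pesin theory \cite{BaPe}, including absolute continuity of stable
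laminations, and two further facts. The conditional measures of an SRB measure on unstable
manifolds are equivalent to length \cite{LY}. An ergodic hyperbolic measure of saddle type is
homoclinically related to a periodic orbit \cite{Kat,BCS}. This means that, for almost every
$x$, the manifolds $W^u(x)$ and $W^s(x)$ transversally cross the stable and unstable manifolds
of that orbit, respectively. By Lemma~\ref{related} and the inclination lemma, $\mu$ is then
related to every periodic orbit in $Q$.

\begin{proofof}{Theorem~\ref{livsic}, measurable solutions}
Let $\psi$ be a measurable solution. Either $\psi$ is $G$-valued (the \emph{group case}), or
$\phi$ is orthogonal and $\psi$ is vector valued.

\emph{Step 1: holonomy invariance.} In both cases the exponents of $\phi$ for $\mu$ vanish; in
the group case this follows from recurrence. So for almost every $x$, the holonomies
$H^s_{x,y}$ and $H^u_{x,y}$ exist, are invertible, and are continuous in $y$ along $W^s(x)$ and
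$W^u(x)$. For example, the terms $H_n=\phi_n(y)^{-1}\phi_n(x)$ satisfy
$H_{n+1}=H_n(I+E_n)$ with $\|E_n\|\le e^{o(n)}|f^nx-f^ny|^\alpha$.

Take a compact set of measure greater than $1/2$ on which $\psi$ is continuous. Two typical
points $x,y$ on one stable manifold visit it simultaneously infinitely often. At those times
\[
\psi(y)-H_n\psi(x)=\phi_n(y)^{-1}\bigl(\psi(f^ny)-\psi(f^nx)\bigr)\to0,
\]
because $\phi_n(y)^{-1}$ is then bounded in both cases. The same applies to unstable manifolds.

We obtain an invariant set $Y$ of full measure such that $\psi(y)=H^{s,u}_{x,y}\psi(x)$ whenever
$x,y\in Y$ lie on a common stable or unstable manifold. We may assume that for $x\in Y$, almost
every point of $W^u(x)$ lies in $Y$. Call these unstable manifolds \emph{typical}. On each of
them we replace $\psi$ by its continuous version, given by $H^u$.

\emph{Step 2: arcs near a periodic orbit.} Let $q$ be periodic. By Lusin's theorem we can find
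a compact set $\Pi\subset Y$ of positive length in a typical unstable manifold, and a
continuous, absolutely continuous family of compact stable arcs $S_x\ni x$, $x\in\Pi$, with two
properties. First, after replacing $q$ by an iterate, the arcs $S_x$ cross a compact arc
$\Gamma\subset W^u(q)$ transversally. Second, the function $\psi_*(y)=H^s_{x,y}\psi(x)$,
$y\in S_x$, is continuous on $\bigcup S_x$. We may enlarge $\Gamma$ at will, and we assume that
it contains $q$.

Let $\Delta$ be an arc of a typical unstable manifold which crosses $W^s(q)$ transversally at a
point $z$. By the inclination lemma there are arcs $\Gamma_n\subset f^n(\Delta)$ through $f^nz$
which converge to $\Gamma$ in $C^1$. Here $n$ runs through multiples of the period. By absolute
continuity, for almost every $x\in\Pi$ all the crossing points $x_n\in S_x\cap\Gamma_n$ lie in
$Y$. They converge to a point $x_\infty\in\Gamma$, and
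\begin{equation}\label{limit}
\psi(x_n)=\psi_*(x_n)\to\psi_*(x_\infty).
\end{equation}

\emph{Step 3: {\rm (SG)} holds.} Only the group case needs proof. Since $f^{-n}x_n\in\Delta$,
the products $\phi_n(f^{-n}x_n)=\psi(x_n)\psi(f^{-n}x_n)^{-1}$ and their inverses are bounded.
Apart from boundedly many iterates at each end, the corresponding orbit segments lie in any
prescribed neighbourhood of the orbit of $q$. Suppose that the return matrix at $q$ had an
eigenvalue of modulus different from one. Then it or its inverse would have a strictly invariant
expanded cone, which persists for nearby matrices. The products or their inverses would be
unbounded, a contradiction. Proposition~\ref{KS} now gives (SG).

\emph{Step 4: the homoclinic condition.} Take $q=p$. Suppose that $y_n\in\Gamma_n$ converges to
$y\in\Gamma$. The distance between $f^{-j}y_n$ and $f^{n-j}z$ is exponentially small in $j$,
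uniformly in $n$. So by (SG),
\begin{equation}\label{hol}
H^u_{f^nz,y_n}\to H^u_{p,y}.
\end{equation}
With \eqref{limit}, this shows that $\psi(f^nz)$ converges to
$v=(H^u_{p,x_\infty})^{-1}\psi_*(x_\infty)$. This limit does not depend on $\Delta$ or $z$,
because the same $x\in\Pi$ can be used for any two choices. Passing to the limit in \eqref{eq}
gives $\phi(p)v=v$.

In the group case $v$ is invertible, so $\phi(p)=I$. Thus $\phi_n(z)^{-1}$ is bounded in both
cases, and
\begin{equation}\label{cross}
\psi(z)=\lim_n\phi_n(z)^{-1}\psi(f^nz)=\psi^s(z).
\end{equation}
This holds at every transverse crossing of $W^s(p)$ with a typical unstable manifold.

Let $y$ be a transverse homoclinic point, and take $\Gamma$ with $y$ in its interior. Then
$\Gamma_n$ crosses $W^s(p)$ transversally at points $y_n$ which converge to $y$ along $W^s(p)$.
By \eqref{cross}, $\psi(y_n)\to\psi^s(y)$. By \eqref{hol}, $\psi(y_n)\to\psi^u(y)$. So
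$\psi^s(y)=\psi^u(y)$.

\emph{Step 5: conclusion.} Proposition~\ref{global} and Theorem~\ref{smooth} give a solution
$\tilde\psi$ on $Q$ with $\tilde\psi(p)=v$ and the required regularity. It equals $\psi^s$ on
$W^s(p)$, and it is invariant under $H^u$. Almost every unstable manifold crosses $W^s(p)$
transversally, so \eqref{cross} gives $\tilde\psi=\psi$ $\mu$-a.e. In the group case
$\tilde\psi v^{-1}$ takes values in $G$ by the argument of the previous subsection. Hence so
does $\tilde\psi$, since it does almost everywhere. Thus (iii) implies (ii), and the converse is
trivial.
\end{proofof}

\section{Liv\v{s}ic theorems for Benedicks--Carleson attractors}

Let $T(x,y)=(1-ax^2+y,\beta x)$. In the construction of \cite{BC} one first fixes a small
$\delta>0$, then $a_0<a_1<2$ with $2-a_0\ll\delta$, and then a small $\beta>0$. For each such
$\beta$ one obtains a set of positive measure of parameters $a\in[a_0,a_1]$. We call these the
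\emph{Benedicks--Carleson parameters}. For them $T$ has a unique SRB measure $\mu$, whose
support is the attractor $\Omega=\overline{W^u(p)}$ \cite{BY1}.

We need the following properties, established in \cite{BC,BY1,BY2}; see \cite[Section 3]{ACF}
for a summary. Points of $W^u(p)$ are either \emph{free} or \emph{bound}, and a short arc
$\gamma_0$ around $p$ is free. Let $\tau$ denote a unit tangent vector to $W^u(p)$, and let
$\mathcal I=(-\delta,\delta)\times\R$. There is $c_0\in(0,\log\frac32)$, independent of $\delta$
and $\beta$, such that:

\medskip
(B1) Free arcs are graphs of slope $O(\beta/\delta)$. If $z$ is free and
$z,\dots,T^{k-1}z\notin\mathcal I$, then $T^kz$ is free and $|DT^k(z)\tau|\ge\delta e^{c_0k}$.
The factor $\delta$ can be omitted if $T^kz\in\mathcal I$.

\medskip
(B2) A free arc in $\mathcal I$ has a binding point. The arc is partitioned according to
horizontal distance from that point, each range $[e^{-m-1},e^{-m}]$ being cut into $m^2$ equal
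intervals $I_{m,j}$. On each element the bound period is a constant $k\ge m/2$. The image of the
element under $T^k$ is free, and $|DT^k\tau|\ge e^{c_0k}$ on it.

\medskip
(B3) There is a critical point $\zeta\in W^u(p)$, at which $|DT^k(\zeta)\tau|\to0$ and
$\|DT^k(\zeta)\|\to\infty$.

\begin{theorem}\label{henon}
Let $\eta\in(0,1)$. For all Benedicks--Carleson parameters with $a_0$ close enough to $2$ and
$\beta$ small enough, the conclusions of Theorem~\ref{livsic} hold for $T$ and $\mu$.
\end{theorem}

\begin{proof}
We verify (E) with $c=c_0/4$, by the usual growth argument for free arcs. Since $c$ does not
depend on $\beta$ and $[a_0,a_1]$ is compact in $(1,2)$, Theorem~\ref{livsic} then applies for
small $\beta$. Rescaling the second coordinate changes lengths and norms by bounded factors,
which do not affect the argument.

Let $\omega\subset\gamma_0$ have length $e^{-cn}$. We iterate it and repeatedly pass to subarcs.
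We stop as soon as the image is a free arc of length at least $\delta$. Call time $0$, and the
end of each bound period, a \emph{restart}.

Suppose that at a restart the image is $\omega'$. Whenever a later image meets $\mathcal I$, it
splits into an inner and an outer arc, and we keep the one whose preimage in $\omega'$ is
longer. At each splitting the arc is within $2\delta$ of the line $x=0$. So successive
splittings are at least $\frac13\log(1/\delta)$ iterates apart. After $k$ iterates, the retained
part of $\omega'$ therefore has length at least $\frac12e^{-c_0k/2}|\omega'|$. By (B1) its image
has length at least $\frac12\delta e^{c_0k/2}|\omega'|$. The factor $\delta$ can be omitted when
we keep an inner arc.

In that case, look at the end of the inner arc farthest from the binding point. Near it there is
a subarc contained in a single $I_{m,j}$, of relative length at least $1/(100m^2)$. We keep this
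subarc and follow it through its bound period $k'$ to the next restart. By (B2), and since
$m\ge\log(1/\delta)-1$ is large, the net gain in length is at least
$e^{c_0k'}/(100m^2)\ge2e^{c_0k'/2}$.

It follows that at every free time $j$ the image has length at least
$\frac12\delta e^{c_0j/2}|\omega|$. Free arcs have bounded length, so we stop at a time
$j_0\le n/2+C$. On the retained part of $\omega$ we have $|DT^{j_0}\tau|\ge\delta e^{c_0j_0}$.

For $a=2$, the preimages of the fixed point $1/2$ of $g$ are dense in $[-1,1]$, and their orbits
avoid the critical point. Choose a finite $\delta/10$-dense set of them. For $a_0$ near $2$ and
$\beta$ small, they continue to arcs of $W^s(p)$ which are almost vertical in the rescaled
coordinates. Our final free arc crosses one of these at a definite angle. At the crossing point
$|DT^i\tau|\ge C^{-1}(3/2)^i$ for all $i\ge0$. The corresponding point $z\in\omega\cap W^s(p)$
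satisfies $\|DT^j(z)\|\ge C^{-1}e^{c_0j}$ for $j\ge j_0$. This gives (E).
\end{proof}

\begin{corollary}
Let $T$ be as in Theorem~\ref{henon}.
\begin{enumerate}
\item A H\"older observable has zero variance in the Central Limit Theorem for $\mu$ if and only
if it has the same average on all periodic orbits in $\Omega$.
\item A H\"older extension of $(T,\Omega)$ by a compact Lie group $G$ is ergodic for
$\mu\times{\rm Haar}$ if and only if it is topologically transitive.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{BY2}, the variance vanishes exactly when the centred observable is an $L^2$ coboundary.
So (1) follows from Theorem~\ref{henon}, with $G$ the group of positive reals.

In (2), ergodicity implies transitivity because the measure has full support. If the extension
by $\phi$ is not ergodic, then by \cite{KN} there are a non-trivial irreducible unitary
representation $R$ and a non-zero measurable solution of $\psi\circ T=R(\phi)\psi$. This
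solution has a continuous version. Then $(x,h)\mapsto R(h)^{-1}\psi(x)$ is a non-constant
continuous invariant function.
\end{proof}

\subsection{The loss of regularity}

One cannot take $s=\alpha$ in Theorems~\ref{smooth}--\ref{henon}.

\begin{theorem}\label{loss}
Let $T$ be as in Theorem~\ref{henon}, and let $0<\alpha\le1$. There is an $\alpha$-H\"older
function $\phi:Q\to\R$ with zero sums on all periodic orbits, such that no $\alpha$-H\"older
function $\psi$ on $\Omega$ satisfies $\phi=\psi\circ T-\psi$.
\end{theorem}

\begin{proof}
Suppose not. The $\alpha$-H\"older functions with zero periodic sums form a Banach space.
Normalize solutions by $\psi(p)=0$. For $z\in W^u(p)$, the value
$\psi(z)=\sum_{n\ge1}\phi(T^{-n}z)$ is a continuous linear functional of $\phi$, and $W^u(p)$ is
dense in $\Omega$. So the uniform boundedness principle gives
\begin{equation}\label{ub}
[u]_{\alpha,\Omega}\le C\|u\circ T-u\|_{C^\alpha(Q)}
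\end{equation}
for all smooth $u$. Here $[\,\cdot\,]_{\alpha,\Omega}$ is the H\"older seminorm on $\Omega$.

Take $\zeta$ and $\tau$ from (B3), and let $\xi$ be the covector $\xi(w)=\tau\wedge w$. For
$k\in\mathbb Z$ put $\tau_k=DT^k(\zeta)\tau$. Then
\[
|\xi\circ DT^{-k}(T^k\zeta)|=\beta^{-k}|\tau_k| .
\]
This tends to $0$ as $k\to-\infty$, since $\zeta\in W^u(p)$. We claim that it also tends to $0$
along a sequence $k\to+\infty$.

Let $\nu_j=DT^j(\zeta)\nu$, where $\nu$ is a unit normal to $\tau$. By (B3), $|\nu_j|\to\infty$.
Write $\tau_j=t_j\nu_j+r_j$ with $r_j\perp\nu_j$. Then $t_j\to0$ and $|r_j|=\beta^j/|\nu_j|$,
while $|t_{j+1}-t_j|\le K|r_j|/|\nu_{j+1}|$. There are infinitely many $k$ with
$|\nu_j|\ge|\nu_k|$ for all $j\ge k$. For these, summing over $j\ge k$ gives
$|\tau_k|\le(1+2K)\beta^k/|\nu_k|$. This proves the claim.

Let $\chi$ be a smooth bump function supported in $(-1,1)$, with $\chi(0)=1$. Put
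\[
w(x)=h^\alpha\,\chi\Bigl(\frac{\xi(x-\zeta)}{h}\Bigr)
\chi\Bigl(\frac{\langle x-\zeta,\tau\rangle}{Rh}\Bigr),\qquad
u=\sum_{j=-k}^{k-1}w\circ T^j .
\]
Then $u\circ T-u=w\circ T^k-w\circ T^{-k}$. Fix $k$ and $R$, and let $h\to0$. The functions
$w\circ T^{\pm k}$ are bounded by $Ch^\alpha$. Their Lipschitz constants are at most
\[
Ch^{\alpha-1}\Bigl(|\xi\circ DT^{\pm k}(T^{\mp k}\zeta)|
+R^{-1}\|DT^{\pm k}(T^{\mp k}\zeta)\|+o(1)\Bigr).
\]
Choosing first $k$, then $R$, and then $h$, we make the right side of \eqref{ub} as small as we
please.

On the other hand, by the inclination lemma, other arcs of $W^u(p)$ accumulate in $C^1$ on the
arc through $\zeta$. So for arbitrarily small $h$ there is a point $x\in\Omega$ with
$x-\zeta=\pm h\nu$. Since $\zeta$ is not periodic, for small $h$ we have $u(\zeta)=h^\alpha$ and
$u(x)=0$. Thus $[u]_{\alpha,\Omega}\ge1$, contradicting \eqref{ub}.
\end{proof}

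\section{Appendix}

\begin{proofof}{Lemma~\ref{curves}}
For $n=0$, part (a) follows from $|Df\,e^\perp|\le b$. Let $n\ge1$, and put $D_j=Df(f^jy)$ and
$e_j=Df^j(y)e$. In (a), take $\ell$ to be the unit covector dual to $e_n$.

\emph{The linear problem.} Given $1\le i\le n$ and a vector $w$, put $w_j=D_{j-1}\cdots D_iw$ for
$j\ge i$, and $w_j=0$ for $j<i$. For $j\ge i$ write $w_j=t_je_j+r_j$ with $r_j\perp e_j$. Then
\begin{align*}
|r_j|&=\frac{|w_j\wedge e_j|}{|e_j|}\le(Kb)^{j-i}K^i\kappa^{-j}|w|,\\
|t_{j+1}-t_j|&\le\frac{K|r_j|}{|e_{j+1}|}\le(Kb)^{j-i}K^{i+1}\kappa^{-2j-1}|w| .
\end{align*}
Let $t=\ell(w_n)/\ell(e_n)$, or $t=\lim t_j$ if $n=\infty$. In the first case
$|t-t_n|\le2|r_n|/|e_n|$. Summing a geometric series, and using $|t_i|\le\kappa^{-i}|w|$, we get
\[
|t-t_j|\le2(Kb)^{j-i}K^{i+1}\kappa^{-2j-1}|w|,\qquad |t|\le3K^{i+1}\kappa^{-2i-1}|w| .
\]
Define the sequence $R^iw=(w_j-te_j)_{0\le j\le n}$. It solves the recursion $u_{j+1}=D_ju_j$,
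except that $w$ is added at time $i$. Its initial term is horizontal, and $\ell$ annihilates its
$n$-th term if $n<\infty$. By the estimates above, its $j$-th term is at most $L^i|w|$ for $j<i$,
and at most $(KbL)^{j-i}L^i|w|$ for $j\ge i$.

Put $\|u\|_\theta=\sup_j\theta^{-j}|u_j|$. Since $KbL\le\theta$,
\begin{equation}\label{R}
\|R^iw\|_\theta\le(L/\theta)^i|w|,\qquad \sup_j|(R^iw)_j|\le L^i|w| .
\end{equation}
Let $E^0=(e^\perp,0,0,\dots)$ and $E=E^0+R^1(D_0e^\perp)$. Then $E$ solves the homogeneous
recursion, its initial term has vertical component $1$, and
$\|E-E^0\|_\theta\le Lb/\theta\le1/10$.

\emph{Part (a).} We have $E_0=e^\perp+t'e$ with $|t'|\le1/10$, and
$|Df^{n+1}(y)E_0|\le K\theta^nLb/\theta\le\kappa^{n+1}/10$. If $|e_{n+1}|<\kappa^{n+1}$, it follows
that $|Df^{n+1}(y)e^\perp|\le\kappa^{n+1}/5$. Hence $\|Df^{n+1}(y)\|\le2\kappa^{n+1}$.

\emph{Part (b).} For $x\in U$, $|s|\le s_0$ and $\|v\|_\theta\le2s_0$, put
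\[
\Phi(x,s,v)=sE+\sum_{0\le i<n}R^{i+1}\bigl[f(f^ix+v_i)-f(f^ix)-D_iv_i\bigr].
\]
By \eqref{R}, with $\rho_\infty=0$,
\begin{equation}\label{lip}
\|\partial_v\Phi\|_\theta\le\frac{KL}{\theta}\sum_{i<n}L^i(2s_0\theta^i+K^i\rho_n)
\le\frac{4KLs_0}{\theta}+\frac{2KL}{M}=\frac18 .
\end{equation}
Since $\Phi(x,s,0)=sE$, there is a unique fixed point $v(x,s)$, and $v(x,0)=0$. It satisfies
$v_{j+1}=f(f^jx+v_j)-f(f^jx)$. The vertical component of $v_0$ is $s$, and $\ell(v_n)=0$ if
$n<\infty$. Put $\sigma(x,s)=x+v_0$. From \eqref{lip} we get
$\|\partial_sv-E^0\|_\theta\le1/3$, which gives the first order estimates.

For the higher derivatives, use the variables $(x-y)/\rho_n$ and $\theta^{-i}v_i$, and recall that
$\|D^kf^i\|\le C_kK^{ki}$. Each derivative of the $i$-th bracket in these variables is then at most
$C\theta^i(\theta^i+K^i\rho_n)$. By the summation in \eqref{lip}, every derivative of $\Phi$ is
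bounded independently of $y$ and $n$. The implicit function theorem gives the same for $v$. These
are the stated bounds.

\emph{Part (c).} Use the operators $R^i$ for the order $k$, with $\ell$ dual to $e_k$. Let $u_j$ be
either $f^jz-f^jz'$ or $Df^j(z)e$. Then $u_{j+1}=D_ju_j+w_{j+1}$, where
$|w_{j+1}|\le K(2s_0\theta^j+K^j\rho_k)|u_j|$. Let $s$ be the vertical component of $u_0$, so that
$|s|\le|u_0|/4$. The sequence
\[
u-sE-\sum_{j<k}R^{j+1}w_{j+1}
\]
solves the homogeneous recursion and has horizontal initial term. So it equals $(t''e_j)_j$ for some
$t''$. Applying $\ell$ at time $k$ shows that $|t''|\le\kappa^{-k}|u_k|$. Let
$A=\max_{j\le k}|u_j|$. By \eqref{R} and the summation in \eqref{lip},
\[
A\le\tfrac{11}{40}A+\tfrac18A+(K/\kappa)^k|u_k| .
\]
Hence $|u_0|\le A\le2(K/\kappa)^k|u_k|\le M^k|u_k|$.
\end{proofof}

\end{document}
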